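\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\bw}{{\mathop{\rm bw}}}
\newcommand{\tw}{{\mathop{\rm tw}}}
\newcommand{\XX}{{\mathcal{X}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\bf Proof:~}}{\hfill$\Box$ \medskip}

\begin{document}

\begin{center}
{\Large A Simple Linear Time Algorithm for Approximate

Branch-Decomposition of Planar Graphs}
\vskip 0.2in

Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:}
Gu and Xu proved that, for a planar graph on $n$ vertices, an integer $k$ and a
constant $\delta>0$, one can find either a branch-decomposition of width at most
$(2+\delta)k$ or a $(k+1)\times\ceil{\frac{k+1}{2}}$ cylinder minor in
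$\min\{O(n\log^3n),O(nk^2)\}$ time. Their proof combines two algorithms, one
built on a minimum cut oracle for planar graphs and the other on crest
separators. We give a short proof that needs neither tool. It uses one algorithm,
which sends tokens greedily along the contours of a breadth first search and runs
in $O(n)$ time, independently of $k$.

\noindent
{\bf Key words:} Branch-decomposition, cylinder minor, planar graphs, right-first
search, linear time algorithm.

\section{Introduction}
\label{sec-intro}

Branch-decompositions were defined by Robertson and Seymour \cite{RS91}, who
showed that the branchwidth $\bw(G)$ and the treewidth $\tw(G)$ of a graph $G$
are within a constant factor of each other. Once a decomposition of small width
is available, many NP-hard problems can be solved by dynamic programming in
linear time \cite{ALS91}. It is therefore useful to find the decomposition just
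as quickly.

For a planar graph on $n$ vertices, an optimal branch-decomposition can be
computed in $O(n^3)$ time \cite{ST94,GT08}. The faster approximation algorithms
take an integer $k$ and return either a decomposition of width $O(k)$ or evidence
that the width exceeds $k$. A natural form of evidence is a cylinder minor. The
$a\times h$ {\em cylinder} is the Cartesian product of a cycle with $a\geq 3$
vertices and a path with $h$ vertices. Gu and Tamaki \cite{GT12} proved that a
planar graph without this minor has branchwidth at most $a+2h-3$, and that the
$(k+1)\times\ceil{\frac{k+1}{2}}$ cylinder has branchwidth greater than $k$.
In \cite{GT11} they find this cylinder or a decomposition of width
$(c+1+\delta)k$ in $O(n^{1+1/c})$ time, for any fixed integer $c\geq1$. Kammer
and Tholey \cite{KT} approximate planar treewidth within a constant factor in
$O(nk^2)$ time for given $k$. Gu and Xu \cite{GX} obtain width $(2+\delta)k$ or
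the cylinder in $\min\{O(n\log^3n),O(nk^2)\}$ time. Recently the method of
\cite{GT12} has been refined for treewidth, with a polynomial time algorithm
\cite{CCJ26}.

We prove the main theorem of \cite{GX} with a smaller time bound.
\begin{theorem}
Fix $\delta>0$. Given a planar graph $G$ on $n$ vertices and an
integer\footnote{The algorithm of \cite{GX} also takes $k\geq2$. For $k=1$ the
cylinder is degenerate and the problem is trivial: a forest has a decomposition
of width at most 2, and any other graph contains a cycle.} $k\geq 2$, one can
compute in $O(n)$ time either a branch-decomposition of $G$ of width at most
$(2+\delta)k$ or a $(k+1)\times\ceil{\frac{k+1}{2}}$ cylinder minor of $G$.
\label{theo-1}
\end{theorem}
It is derived from the following statement, in which $s$ trades width for time.
\begin{theorem}
Given a planar graph $G$ on $n$ vertices and integers $k\geq2$ and $h,s\geq1$,
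one can compute in $O(n+n(k+h)/s)$ time either a branch-decomposition of $G$ of
width at most $k+2h+s-1$ or a $(k+1)\times h$ cylinder minor of $G$.
\label{theo-2}
\end{theorem}

Like \cite{GX}, we follow the plan of Gu and Tamaki \cite{GT11,GT12}. Layer the
graph by breadth first search, separate each deep component from the shallow
layers by a minimum cut, and decompose the shallow pieces that remain. If one of
the cuts is large, there is a cylinder. The difficulty is the running time: many
deep components may be surrounded by the same large region, and we cannot afford
to search that region once for each of them. Gu and Xu overcome this in two ways.
Their $O(n\log^3n)$ bound uses the all-pairs minimum cut oracle of
\cite{BSW15,BENW16}. Their $O(nk^2)$ bound extends the crest separators and
distance tables of \cite{KT}, applies the algorithms of Reif \cite{Reif83} and
Thorup \cite{T99}, and then removes crossings among the resulting cycles.

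We compute the flow for each component directly. Tokens leave the boundary $Z$
of the component, run along the contours that surround $Z$, and step down to the
next contour whenever they can. The key fact is that they change contour only
$O((k+h)|Z|)$ times, {\em however long the surrounding contours are}, and that
each change can be located in constant time. Cutting at every $s$th layer, with
the best offset, makes the sum of the lengths $|Z|$ only $O(n/s)$. If $k+1$ tokens
get through, their routes mark out the cylinder. Otherwise a backward walk along
their routes draws the innermost minimum cut, and such cuts are already nested or
disjoint.

Several ingredients are borrowed. Directing edges along breadth first contours
and then searching right-first is Weihe's method for a single source and sink
\cite{Weihe97}; see also \cite{KNK93}. The medial graph is used as in
\cite{ST94}, the choice of offset is Baker's \cite{Baker94}, and the nesting of
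minimum cuts goes back to \cite{GH61}. Charging the work for a component to its
boundary appears in \cite{GX}, and the fact that descending paths are shortest
paths is exploited in \cite{KT}. Lemma~\ref{lem-carve} is a version of a result
of Tamaki \cite{Tamaki03} and Gu and Tamaki \cite{GT12}, and we include a proof.
What is new is the bound on the number of contour changes and its use for all
components in linear total time. The only outside algorithms in the proof of
Theorem~\ref{theo-2} are planar embedding \cite{HT74} and level ancestor queries
\cite{BF04}.

Section~\ref{sec-prel} introduces contours. Section~\ref{sec-one} treats one
contour, and Section~\ref{sec-all} proves Theorems~\ref{theo-2}
and~\ref{theo-1}. Section~\ref{sec-con} lists some consequences.

\section{Preliminaries}
\label{sec-prel}

Running times refer to the word RAM. We speak of the {\em nodes} and {\em links}
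of a decomposition tree. A {\em branch-decomposition} of $G$ is a tree with
internal nodes of degree 3 whose leaves are the edges of $G$. Its width is the
maximum, over all links, of the number of vertices incident with edges on both
sides of the link. A {\em carving} of a multigraph $N$ is a tree of the same kind
whose leaves are the vertices of $N$. Its width is the maximum number of edges of
$N$ joining the two sides of a link.

Branch-decompositions of the blocks of $G$ can be joined, next to leaves incident
with the cut vertices, without creating a width above 2 that was not already
present. So we assume that $G$ is simple and 2-connected, and we embed it in the
sphere in $O(n)$ time \cite{HT74}.

The {\em medial graph} $M$ has a vertex for each edge of $G$, and an edge for each
corner of a face of $G$, joining the two edges that form the corner. It is a
connected 4-regular plane multigraph with at most $6n$ edges. We call its faces
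{\em cells}. The cells correspond to the vertices and the faces of $G$, and every
edge of $M$ has a cell of each kind beside it. Thus the dual $R$ of $M$ is
bipartite. The four cells around a vertex $e$ of $M$ are distinct, and two
opposite ones are the ends of the edge $e$ of $G$. A link that splits the edges of
$G$ at a vertex $v$ cuts at least two edges of $M$ on the boundary of the cell
$v$. Hence {\em a carving of $M$ of width $w$ is a branch-decomposition of $G$ of
width at most $\floor{w/2}$}.

For $X\subseteq V(M)$, let $\Gamma(X)$ be the set of edges with exactly one end in
$X$, and let $c(X)=|\Gamma(X)|/2$. Counting edges gives the usual inequalities
\begin{equation}
c(X\cap Y)+c(X\cup Y)\leq c(X)+c(Y),\qquad
c(X\setminus Y)+c(Y\setminus X)\leq c(X)+c(Y).
\label{eq-sub}
\end{equation}
If $X$ is the set of vertices on one side of a cycle $C$ of $R$, then $\Gamma(X)$
consists of the edges crossed by $C$, and both $X$ and its complement induce
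connected subgraphs of $M$.

Choose a face of $G$ as the {\em root} cell. The {\em height} of a cell is its
distance from the root in $R$, so the vertices of $G$ are the cells of odd height.
Adjacent cells differ in height by one. Direct each edge of $M$ so that its higher
cell is on the left, and call it an {\em arc}. The {\em level} of an arc is the
height of its right cell. There are two kinds of vertices in $M$
(Figure~\ref{fig-port}).
\begin{itemize}
\item Around a {\em port} the heights are $j+1,j,j-1,j$. We picture the highest
cell to the north. An {\em upper} in-arc and out-arc of level $j$, and a
{\em lower} in-arc and out-arc of level $j-1$, then run from west to east.
\item Around a {\em saddle} the heights are $j+1,j,j+1,j$, and all four arcs have
level $j$.
\end{itemize}
Every vertex has two in-arcs and two out-arcs, so exactly $c(X)$ arcs leave any
set $X$.

\begin{figure}[t]
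\centering
\begin{tikzpicture}[>=stealth,scale=1.2]
\fill (0,0) circle (1.8pt);
\draw[->,thick] (-1,1)--(-0.07,0.07);
\draw[->,thick] (0,0)--(1,1);
\draw[->,thick] (-1,-1)--(-0.07,-0.07);
\draw[->,thick] (0,0)--(1,-1);
\node at (0,0.8) {$j+1$}; \node at (0,-0.8) {$j-1$};
\node at (-0.8,0) {$j$}; \node at (0.8,0) {$j$};
\node[above] at (-1.2,1) {\small upper in};
\node[above] at (1.2,1) {\small upper out};
\node[below] at (-1.2,-1) {\small lower in};
\node[below] at (1.2,-1) {\small lower out};
\begin{scope}[xshift=5cm]
\draw[->,thick,rounded corners=8pt] (-1,1)--(0,0)--(-1,-1);
\draw[->,thick,rounded corners=8pt] (1,-1)--(0,0)--(1,1);
\node at (0,0.8) {$j+1$}; \node at (0,-0.8) {$j+1$};
\node at (-0.8,0) {$j$}; \node at (0.8,0) {$j$};
\end{scope}
\end{tikzpicture}
\caption{A port, and a saddle with its two passes drawn apart. The labels in the
cells are heights.}
\label{fig-port}
\end{figure}

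Continue each arc at a port by the out-arc of the same level, and at a saddle by
the out-arc with the same right cell. This partitions the arcs into closed trails,
the {\em contours}. We draw the two passes through a saddle slightly apart and
regard them as different points. The contours of one level are then disjoint
simple closed curves. The {\em inside} of a contour $K$ is its left side, and
$|K|$ is its number of arcs. An {\em exit} of $K$ is a port whose upper arcs
belong to $K$. Note that the right cell of $K$ changes only at its exits.

\begin{lemma}
\begin{enumerate}
\item[(a)] A cell is inside exactly one contour of level $j$ if its height exceeds
$j$, and inside none otherwise. There is just one contour of level $0$.
\item[(b)] A contour $K$ of level $j\geq1$ has an exit. All its exits lie on one
contour of level $j-1$, the {\em parent} of $K$, which encloses $K$.
\item[(c)] $K$ and its parent visit the exits of $K$ in the same cyclic order. The
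region between the two curves falls into disjoint {\em lenses}, one for each pair
of consecutive exits.
\end{enumerate}
\label{lem-contour}
\end{lemma}
\begin{proof}
A shortest path in $R$ from a cell to the root crosses exactly one arc of level
$j$ if the height of the cell exceeds $j$, and none otherwise. Applied to a right
cell of a contour, this shows that the root is outside every contour, and the
first claim follows. The arcs of level 0 form the boundary of the root.

If $K$ had no exit, it would be the whole boundary of its right cell, and that
cell would have no lower neighbor. At an exit, the old and the new right cell of
$K$ are both inside the contour through the lower arcs. By (a), this contour is
the same for all exits and encloses $K$. Part (c) holds for any two nested simple
closed curves that are oriented alike and touch at finitely many points.
\end{proof}

All contours and their parents are found in $O(n)$ time. We number the points
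along each contour, so that cyclic order can be tested in constant time, and we
store with each point the next and the previous exit of that contour. One more
kind of query is needed.

\begin{lemma}
After $O(n)$ preprocessing, the following query takes constant time: given a
contour $K$ and an exit $p$ of its parent, find the first exit of $K$ that follows
$p$ along the parent.
\label{lem-next}
\end{lemma}
\begin{proof}
Fix a parent and its numbering. Each child, with exits $p_1<\dots<p_m$, defines the
intervals $(p_i,p_{i+1})$. The children are disjoint curves with disjoint insides,
so the exits of two children do not interleave. Hence all these intervals form a
forest under inclusion, in which the intervals of one child have a common depth.
One scan builds the forest and finds the smallest interval around each point. If
$p$ is not between $p_1$ and $p_m$, the answer is $p_1$. Otherwise take the
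smallest interval around $p$, and return the right end of its ancestor at the depth
of the intervals of $K$. In a rooted forest, the ancestor of a given node at a
given depth can be found in constant time after linear preprocessing \cite{BF04}.
\end{proof}

\section{$O((k+h)|Z|)$ time algorithm for one contour}
\label{sec-one}

Fix a contour $Z$ of level $\ell\geq 2h$ and put $d=\ell-2h$. Let $U(Z)$ be the set
of vertices on $Z$ and on its descendants. Let $L(d)$ be the set of ends of the
arcs of level at most $d$. These sets are disjoint. By
Lemma~\ref{lem-contour}, the first is connected by arcs of level at least $\ell$
and the second by arcs of level at most $d$. A {\em $Z$-cut} is a set
$X\subseteq V(M)$ that contains $U(Z)$ and is disjoint from $L(d)$. By
(\ref{eq-sub}), the $Z$-cuts minimizing $c$ are closed under intersection. We
write $X(Z)$ for the smallest of them.

Let $K_\ell=Z$. For $d<j\leq\ell$, let $K_{j-1}$ be the parent of $K_j$ and let
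$Q_j$ be the set of exits of $K_j$. Thus the ports of $Q_j$ are the points where a
token can pass between $K_j$ and $K_{j-1}$.

\medskip
\noindent{\bf Procedure} Route($Z$)\\
{\bf Input:} A contour $Z$ of level $\ell\geq2h$.\\
{\bf Output:} A set of {\em used} arcs, initially empty, and a count $f$, initially
0.

\noindent
Take the ports of $Q_\ell$ in their order along $Z$. If the lower out-arc of the
port is unused, {\em start} a token along that arc and move it until it disappears.
The token makes every arc it traverses used. It follows its current contour $K_j$,
except in these cases.
\begin{enumerate}
\item At a port of $Q_j$ with $j=d+1$, it {\em arrives} and disappears. Increase
$f$ by one, and end the procedure if $f=k+1$.
\item At a port of $Q_j$ with $j>d+1$ whose lower out-arc is unused, it
{\em descends} to $K_{j-1}$.
\item At a port of $Q_{j+1}$ whose lower out-arc is used, it {\em ascends} to
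$K_{j+1}$. If $j+1=\ell$, it disappears there.
\end{enumerate}

Starts, arrivals, descents and ascents are called {\em turns}. A port becomes
{\em active} when a token starts, arrives or descends there, and ceases to be active
when a token ascends there.

\begin{lemma}
No arc is traversed twice, and the following hold between turns.
\begin{enumerate}
\item[(a)] For $d<j<\ell$, the used arcs of $K_j$ form disjoint segments. The
segments begin exactly at the active ports of $Q_{j+1}$. They end exactly at the
active ports of $Q_j$ and, if the token is on $K_j$, at the token.
\item[(b)] $Q_j$ has $f+1$ active ports if the token is on a contour of level less
than $j$, and $f$ active ports otherwise.
\item[(c)] If the upper out-arc of a port of $Q_j$ is used, then $j>d+1$ and the
lower out-arc is used too.
\end{enumerate}
\label{lem-inv}
\end{lemma}
\begin{proof}
The first token descends at the first exit of each contour and arrives. After that
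$f\geq1$, and we use induction on the turns. A token on $K_j$ can meet a used arc
only at the beginning of another segment, which is an active port $q\in Q_{j+1}$.
It ascends there. This joins two segments of $K_j$ and, if $j+1<\ell$, prolongs the
segment of $K_{j+1}$ that ended at $q$. When a token starts or descends at
$q\in Q_j$, the lower out-arc of $q$ is unused. So is the lower in-arc, because no
segment of $K_{j-1}$ ends at $q$. Hence a new segment begins. This proves (a).
Part (b) holds because each turn activates or deactivates one port, and (c) is
immediate from the rules.
\end{proof}

The next two lemmas deal with the two possible outcomes.

\begin{lemma}
If Route($Z$) ends with $f=k+1$, then a $(k+1)\times h$ cylinder minor of $G$ can be
constructed in $O(n)$ time.
\label{lem-minor}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-inv}, we can name the active ports of each $Q_j$ in cyclic order as
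$q_j^t$, with $t$ taken modulo $k+1$, so that for $d<j<\ell$ the contour $K_j$ visits
$q_{j+1}^t,q_j^t,q_{j+1}^{t+1}$ in this order. For each of the $h$ even numbers $i$
with $d\leq i<\ell$, let $B_i^t$ be the set of left cells of the arcs of $K_i$ from
$q_{i+1}^t$ to $q_{i+1}^{t+1}$. These cells have odd height $i+1$, so
$B_i^t\subseteq V(G)$.

The left cells of two consecutive arcs are equal or are opposite cells at a vertex of
$M$, that is, adjacent in $G$. So $B_i^t$ is connected in $G$. Sets with different $i$
have different heights. Sets with the same $i$ and different $t$ lie in different
lenses between $K_i$ and $K_{i+1}$. So the sets are disjoint.

The port $q_{i+1}^{t+1}$ is an edge of $G$ joining its west cell, which is in
$B_i^t$, to its east cell, which is in $B_i^{t+1}$. For $i\geq d+2$, the port $q_i^t$
is an edge of $G$ joining its north cell, which is in $B_i^t$, to its south cell $b$.
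The cell $b$ is a right cell of $K_{i-1}$, so it is the east cell of the last exit $x$
of $K_{i-1}$ before $q_i^t$. Therefore $b$ is the left cell of the arc of $K_{i-2}$
leaving $x$. Since $x$ is $q_{i-1}^{t-1}$ or lies strictly between $q_{i-1}^{t-1}$ and
$q_{i-1}^t$, we have $b\in B_{i-2}^{t-1}$. Thus the sets $B_i^t$ are the branch sets
of a cylinder, with $B_i^t$ in ring $i/2$ and column $t-i/2$.
\end{proof}

Suppose instead that Route($Z$) ends with $f\leq k$. Then every port of $Q_\ell$ has a
used lower out-arc. We define a {\em backward walk} on the used arcs and the arcs of
$Z$. It begins at the upper in-arc of an active port of $Q_\ell$. From an arc of $K_j$
with tail $x$ it moves as follows.
\begin{enumerate}
\item[(B1)] If $x\in Q_j$, move to the lower out-arc of $x$.
\item[(B2)] If $x$ is an active port of $Q_{j+1}$, move to the upper in-arc of $x$.
\item[(B3)] Otherwise move to the preceding arc of $K_j$.
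\end{enumerate}
By Lemma~\ref{lem-inv}, the new arc is again used or on $Z$. Follow the right cell of
the current arc. In (B3) it does not change. In (B1) it steps from east to south,
across the lower out-arc of $x$, which is used. In (B2) it steps from south to west,
across the lower in-arc of $x$, which is unused. Every $K_j$ has an exit, so (B3)
cannot repeat forever. Stop when the right cell first steps to a cell it has occupied
before, and let $C(Z)$ be the closed part of its route. No arc is both used and unused,
so no step is undone by the next one, and $C(Z)$ is a cycle of $R$.

\begin{lemma}
If Route($Z$) ends with $f\leq k$, then $X(Z)$ is the set of vertices to the right of
$C(Z)$, and $c(X(Z))=f$. The cycle $C(Z)$ crosses only arcs whose levels are strictly
between $d$ and $\ell$.
\label{lem-cut}
\end{lemma}
\begin{proof}
The crossed arcs lie on $K_{d+1},\dots,K_{\ell-1}$, which is the last claim. By
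Lemma~\ref{lem-inv}, the used arcs form a flow of value $f$ from $Q_\ell\subseteq U(Z)$
to $Q_{d+1}\subseteq L(d)$. So every $Z$-cut $Y$ has $c(Y)\geq f$, and in case of
equality no used arc enters $Y$.

Let $X$ be the set of vertices to the right of $C(Z)$. Steps (B1) and (B2) both go
clockwise around $x$, so $x\in X$. Hence the arcs leaving $X$ are those crossed in (B1)
and are used, while the arcs entering $X$ are those crossed in (B2) and are unused. The
net flow out of $X$ is therefore $c(X)>0$. The cycle splits neither $U(Z)$ nor $L(d)$,
because of the levels it crosses. It follows that $X$ is a $Z$-cut with $c(X)=f$. So it
is a minimum one, and $X(Z)\subseteq X$.

No used arc enters $X(Z)$, and $X(Z)$ contains all vertices of $Z$. By induction along
the backward walk, the tail of every arc of the walk is in $X(Z)$. In particular, each
arc of $\Gamma(X)$ has its end $x$ in $X(Z)$, so $\Gamma(X)\subseteq\Gamma(X(Z))$. The
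two sets have the same size, so they are equal. As $M$ is connected, $X=X(Z)$.
\end{proof}

The tokens may traverse many arcs, but we only have to compute their turns.

\begin{lemma}
The active ports at the end of Route($Z$), and the cycle $C(Z)$ if $f\leq k$, can be
computed in $O((k+h)|Z|)$ time.
\label{lem-time}
\end{lemma}
\begin{proof}
{\em Number of turns.} Choose any arc $g_\ell$ of $Z$. For $j=\ell,\dots,d+2$, let
$g_{j-1}$ be the lower in-arc of the first exit of $K_j$ after $g_j$. Order the points
of $K_j$ linearly, starting at the head of $g_j$. By Lemma~\ref{lem-contour}(c), the
orders on $K_j$ and $K_{j-1}$ agree on $Q_j$. Let $a_j(x)$ be the number of active ports
of $Q_j$ strictly before the point $x$ of $K_j$. Let $[g]$ be 1 if the arc $g$ is used
and 0 otherwise. A token at the point $x$ of $K_j$ has the potential
\[
\Phi_j(x)=[g_{d+1}]+\dots+[g_{j-1}]+a_j(x).
\]
By Lemma~\ref{lem-inv}(b), the potential is always between $0$ and $2h+k$.

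Suppose the token descends or ascends at $q\in Q_{j+1}$, and let $g$ be the lower in-arc
of $q$. Counting the beginnings and ends of segments on $K_j$ between $g_j$ and $g$ gives
\[
[g]=[g_j]+a_{j+1}(q)-a_j(q)=\Phi_{j+1}(q)-\Phi_j(q).
\]
The arc $g$ is unused at a descent and used at an ascent. So a descent preserves the
potential and an ascent raises it by one. While the token follows $K_j$, the potential
can fall only when it traverses $g_j$, and then by at most $f\leq|Z|$. A token that
traverses $w$ of the arcs $g_j$ thus ascends at most $2h+k+w|Z|$ times.

There are at most $|Z|$ tokens. No arc is traversed twice, so their values of $w$ sum to
at most $2h$. Hence there are $O((k+h)|Z|)$ ascents in all. A token descends at most $2h$
times more often than it ascends, so the same bound holds for all turns.

{\em Finding a turn.} For each $K_j$ keep a doubly linked list of the active ports on it,
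in cyclic order, and keep the place of the token in the list of its contour. The first
token simply follows the pointers to next exits. Consider a later token on $K_j$. Let $e$
be the next active port of $Q_{j+1}$, and let $q^-$ and $q^+$ be the previous and the next
active port of $Q_j$. All three are within two places of the token in the list, and $e$
comes before $q^+$. Let $y$ be the next exit of $K_j$.

If $j>d+1$, the list of $K_{j-1}$ has exactly one port $p$ between $q^-$ and $q^+$. The
arcs of $K_{j-1}$ are used from $q^-$ to $p$ and unused from $p$ to $q^+$. If $y$ lies
between $q^-$ and $p$, replace it by the first exit of $K_j$ after $p$, using
Lemma~\ref{lem-next}.

The next turn is now at $y$ or $e$, whichever comes first on $K_j$. After a descent the
token's place in the lower list is between $p$ and $q^+$. An ascent happens at $e$, which
is in both lists. So each turn takes constant time, including the updates of the lists.
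The same test decides whether to start a token at a port of $Q_\ell$, with $q^-$ and $q^+$
the last and the first active port of $Q_\ell$.

{\em The backward walk.} The walk applies (B2) at most once at each active port before a
cell repeats, apart from its final step, and there are $2hf\leq2h|Z|$ active ports. It
applies (B1) at most $2h$ times more often than (B2). The steps (B3) are skipped: the next
other step is at the previous exit or at the beginning of the current segment, whichever is
nearer. After (B2) the new segment, unless we are on $Z$, ends at $x$. After (B1) it begins
at the last active port of $Q_j$ at or before $x$. In both cases the new place is read from
the lists in constant time.
\end{proof}

\section{$O(n)$ time algorithm}
\label{sec-all}

We cut $M$ along the cycles $C(Z)$ into pieces of small depth, and carve each piece
separately.

\subsection{Carving a shallow piece}

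\begin{lemma}
Let $N$ be a connected plane multigraph without loops, with all degrees between $2$ and
$2k$. Let $z$ be a vertex such that $N-z$ is connected and every face of $N$ is within
distance $D$, in the dual, of a face incident with $z$. Then a carving of $N$ of width at
most $2k+2D+1$ can be computed in linear time.
\label{lem-carve}
\end{lemma}
\begin{proof}
Take a breadth first tree of the dual of $N-z$, rooted at the face that contains $z$. It has
depth at most $D$, and the edges that it does not cross form a spanning tree of $N-z$. Expand
each vertex $v\neq z$ into a path $P_v$ with one node for each edge of $N$ at $v$, in cyclic
order, and attach the edge to that node. This creates no new face. The paths and the spanning
tree form a tree $T$ of maximum degree at most 3. The fundamental cut of a link of $T$ is dual
to a fundamental cycle of the breadth first tree. So a link of $T$ separates the two nodes of
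at most $2D+1$ edges of $N-z$.

Mark the at most $2k$ nodes whose edges lead to $z$. Choose a node $x$ such that each component
of $T-x$ has at most $k$ marked nodes. If $x$ has a link outside its own path, subdivide that
link and attach a leaf $z$ to the new node. Otherwise attach a leaf $z$ to $x$. Then subdivide
a middle link of each $P_v$ and attach a leaf $v$ to the new node.

The link at one of the new leaves cuts at most $2k$ edges of $N$. Any other link cuts an edge of
$N$ only for one of three reasons.
\begin{enumerate}
\item It separates the two nodes of the edge. This accounts for at most $2D+1$ edges.
\item It separates a node of some $P_v$ from the leaf $v$. The link then lies on $P_v$, and this
accounts for at most $k$ edges.
\item It separates a marked node from the leaf $z$. This accounts for at most $k$ edges, unless
the link joins $x$ to the node carrying $z$. That link lies on no $P_v$, and for it the count is
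at most $2k$.
\end{enumerate}
The total is at most $2k+2D+1$ in every case. To obtain the carving, repeatedly delete leaves
that are not vertices of $N$, and suppress nodes of degree 2.
\end{proof}

\subsection{Algorithm for Theorem~\ref{theo-2}}

The cuts fit together because each is the smallest minimum cut.

\begin{lemma}
Let $Z$ and $Z'$ be contours of levels $\ell\leq\ell'$ for which Route ends with $f\leq k$. Put
$X=X(Z)$ and $X'=X(Z')$.
\begin{enumerate}
\item[(a)] If $U(Z')\subseteq X$, then $X'\subseteq X$.
\item[(b)] If $\ell=\ell'$, then $X$ and $X'$ are nested or disjoint.
\item[(c)] Consider a path of $R$ with decreasing heights that starts on $C(Z)$ or to the left of
it. The path crosses no arc with both ends in $X$.
\end{enumerate}
\label{lem-nest}
\end{lemma}
\begin{proof}
(a) The set $X\cup X'$ is a $Z$-cut, so (\ref{eq-sub}) gives $c(X\cap X')\leq c(X')$. Since
$X\cap X'$ is a $Z'$-cut, it equals $X'$.

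(b) The cycle $C(Z)$ crosses no arc of level $\ell$ or more. So $U(Z')$ is contained in $X$ or
disjoint from it, and likewise for $U(Z)$ and $X'$. By (a), we may assume that both are disjoint.
Then $X\setminus X'$ is a $Z$-cut and $X'\setminus X$ is a $Z'$-cut. Now (\ref{eq-sub}) gives
$c(X\setminus X')\leq c(X)$, so $X\setminus X'=X$.

(c) Extend the path down to the root, which lies to the left of $C(Z)$. If the claim fails, some
subpath $P$ has both ends on $C(Z)$ and otherwise runs to its right. The length of $P$ is the
difference in height of its ends, so neither part of $C(Z)$ between these ends is shorter than $P$.
Hence $P$ splits $X$ into two nonempty sets, each with $c$-value at most $c(X)$. As $P$ descends
from a cell of $C(Z)$, it crosses only arcs of level less than $\ell$. So one of the two sets
contains $U(Z)$, contrary to the definition of $X(Z)$.
\end{proof}

\noindent{\bf Procedure} Carve-or-Minor($G,k,h,s$)\\
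{\bf Input:} A 2-connected plane graph $G$ and integers $k\geq2$ and $h,s\geq1$.\\
{\bf Output:} A carving of $M$ or a $(k+1)\times h$ cylinder minor of $G$.
\begin{enumerate}
\item Compute $M$, its contours and the data structure of Lemma~\ref{lem-next}. Choose a residue
class of levels modulo $s$ that contains at most $6n/s$ arcs. Let $\ell_1<\ell_2<\cdots$ be the
integers of this class that are at least $2h$.

\item Run Route($Z$) afresh for every contour $Z$ on these levels. If some run ends with $f=k+1$,
return the minor of Lemma~\ref{lem-minor}. Otherwise compute all the cycles $C(Z)$.

\item For $i\geq1$, let $\XX_i$ consist of the maximal sets among the $X(Z)$ with $Z$ of level
$\ell_i$. Let $\XX_0=\{V(M)\setminus\{z_0\}\}$, where $z_0$ is a vertex on the boundary of the root.
The {\em children} of $X\in\XX_i$ are the members of $\XX_{i+1}$ contained in $X$. Form the
{\em piece} $N_X$ from $M$ by contracting the complement of $X$ to a vertex $z$, contracting each
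child to a vertex, and deleting loops.

\item Carve every piece by Lemma~\ref{lem-carve}. For each child $X'$ of a set $X$, join the carvings
of $N_X$ and $N_{X'}$: remove the leaf $X'$ of the first and the leaf $z$ of the second, and merge
their links. Return the resulting tree.
\end{enumerate}

\noindent{\bf Proof of Theorem~\ref{theo-2}:~}
We may assume $s\leq n$, since every branch-decomposition has width at most $n$. Suppose that Step 2
finds no minor. By Lemma~\ref{lem-nest}(b), the members of $\XX_i$ are disjoint. Each member of
$\XX_{i+1}$ lies in a member of $\XX_i$. This is clear for $i=0$. For $i\geq1$ it follows from
Lemma~\ref{lem-nest}(a), applied to a contour of level $\ell_{i+1}$ and its ancestor of level $\ell_i$.

{\em Width.} Each $X\in\XX_i$ is one side of a cycle $C_X$ of $R$ of length at most $2k$; for $i=0$
this is the 4-cycle around $z_0$. So $N_X$ is a plane multigraph with degrees between 2 and $2k$, and
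$N_X-z$ is connected. The dual of $N_X$ is what remains of $R$ after erasing everything strictly within
the cycles of the children and everything strictly beyond $C_X$. The faces incident with $z$ are the
cells of $C_X$.

Let $b$ be a remaining cell. Its height is at most $\ell_{i+1}$. Otherwise $b$ would be inside a contour
$Z'$ of level $\ell_{i+1}$, its whole boundary would lie in $U(Z')$ and hence in a member of $\XX_{i+1}$,
and $b$ would have been erased. Follow a shortest path from $b$ towards the root until it meets $C_X$. By
Lemma~\ref{lem-nest}(c), it crosses no arc within a child, so it is a path in the dual of $N_X$. For
$i\geq1$, the cells of $C_X$ have height at least $\ell_i-2h+1$ by Lemma~\ref{lem-cut}, so the path has
length at most $D=2h+s-1$. For $i=0$ the same bound holds because $\ell_1\leq 2h+s-1$.

Thus Lemma~\ref{lem-carve} applies to every piece. Each link of the joined tree cuts the same edges as a
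link in the carving of one piece. We obtain a carving of $M$ of width at most $2k+2D+1$, which is a
branch-decomposition of $G$ of width at most $k+D=k+2h+s-1$.

{\em Time.} Step 1 takes $O(n)$ time. The contours of Step 2 have total length at most $6n/s$, so this step
takes $O(n+n(k+h)/s)$ time by Lemmas~\ref{lem-minor} and~\ref{lem-time}. As $c(X(Z))\leq|Z|$, the cycles
$C(Z)$ have total length $O(n)$, and the pieces have total size $O(n)$. So Step 4 takes $O(n)$ time.

For Step 3, root a spanning tree of $M$ at $z_0$, and weight each tree edge by the number of vertices below
it. Then $|X(Z)|$ is the sum of the weights of the tree edges in $\Gamma(X(Z))$, taken positive when the
lower end is in $X(Z)$ and negative otherwise. So all these sizes can be computed and bucket sorted in $O(n)$
time.

Now treat the families $\XX_i$ in rounds, from the largest $i$ down to 0, contracting each member as it is
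found. Within a round, take the sets $X(Z)$ by decreasing size and inspect one arc of $\Gamma(X(Z))$. If the
arc has been deleted, or its inner end now belongs to a vertex created in this round, then $X(Z)$ is not a
new maximal set, and we skip it. Otherwise it is one. In that case a search from the inner end that avoids
$\Gamma(X(Z))$ yields the piece and contracts it, in time proportional to the size of the piece. The last
round takes all that remains. Hence Step 3 takes $O(n)$ time.
\hfill$\Box$\medskip

\noindent{\bf Proof of Theorem~\ref{theo-1}:~}
Put $h=\ceil{\frac{k+1}{2}}$, so that $2h\leq k+2$. If $\delta k\geq2$, apply Theorem~\ref{theo-2} with
$s=\floor{\delta k}-1\geq\delta k/3$. The width is at most $2k+s+1\leq(2+\delta)k$, and the time is
$O(n+n/\delta)$. This already covers every case treated by the proof in \cite{GX}, which needs $\delta k>4$.

The finitely many values $k<2/\delta$ follow from classical results on bounded width. For fixed $w$, a linear
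time algorithm decides whether $\bw(G)\leq w$ and if so finds a decomposition of width at most $w$ \cite{BT97}.
Apply it with $w=2k$. If $\bw(G)>2k\geq(k+1)+2h-3$, then $G$ has a $(k+1)\times h$ cylinder minor, by the bound
of \cite{GT12} quoted in Section~\ref{sec-intro}. Theorem~\ref{theo-2} with $s=1$ returns either this minor or a
decomposition of bounded width. In the second case, dynamic programming on the decomposition finds the fixed
minor in linear time \cite{ALS91}.
\hfill$\Box$

\section{Concluding remarks}
\label{sec-con}

With $h=k+1$, Theorem~\ref{theo-2} gives in $O(n)$ time, for $k\geq2/\delta$, either a branch-decomposition of
width at most $(3+\delta)k$ or a $(k+1)\times(k+1)$ cylinder minor, and hence a grid minor of that size. Level
ancestors are used only in Lemma~\ref{lem-next}. Replacing them by binary search costs a factor $O(\log n)$.

When $k$ is not given, doubling and binary search on $k$ yield a $(2+\delta)$-approximation of the branchwidth in
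$O(n\log\bw(G))$ time. Converting the result as in \cite{RS91} gives a tree-decomposition of width $O(\tw(G))$ in
$O(n\cdot\tw(G))$ time, the bound asked for by Kammer and Tholey \cite{KT}. Gu and Xu \cite{GX} ask for a
constant-factor approximation in $O(n)$ time. Theorem~\ref{theo-1} achieves this time for each given $k$. We do
not know whether the search for $k$ can be carried out within the same bound.

\begin{thebibliography}{99}

\bibitem{ALS91} S. Arnborg, J. Lagergren and D. Seese. Easy problems for
tree-decomposable graphs. {\em J. Algorithms} 12 (1991), 308--340.

\bibitem{Baker94} B. S. Baker. Approximation algorithms for NP-complete problems on
planar graphs. {\em J. ACM} 41 (1994), 153--180.

\bibitem{BF04} M. A. Bender and M. Farach-Colton. The level ancestor problem
simplified. {\em Theoret. Comput. Sci.} 321 (2004), 5--12.

\bibitem{BT97} H. L. Bodlaender and D. M. Thilikos. Constructive linear time algorithms
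for branchwidth. In {\em Proc. ICALP 1997}, 627--637.

\bibitem{BENW16} G. Borradaile, D. Eppstein, A. Nayyeri and C. Wulff-Nilsen. All-pairs
minimum cuts in near-linear time for surface-embedded graphs. In {\em Proc. SoCG 2016}.

\bibitem{BSW15} G. Borradaile, P. Sankowski and C. Wulff-Nilsen. Min $st$-cut oracle for
planar graphs with near-linear preprocessing time. arXiv:1003.1320.

\bibitem{CCJ26} W. Cames van Batenburg, Q. Claus, G. Joret, R. Petit, J.-F. Raymond and
E. Robinson. An improved bound on the treewidth of planar graphs excluding a grid minor.
arXiv:2609.15596, 2026.

\bibitem{GH61} R. E. Gomory and T. C. Hu. Multi-terminal network flows. {\em J. SIAM} 9
(1961), 551--570.

\bibitem{GT08} Q.-P. Gu and H. Tamaki. Optimal branch-decomposition of planar graphs in
$O(n^3)$ time. {\em ACM Trans. Algorithms} 4 (2008).

\bibitem{GT11} Q.-P. Gu and H. Tamaki. Constant-factor approximations of
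branch-decomposition and largest grid minor of planar graphs in $O(n^{1+\epsilon})$ time.
{\em Theoret. Comput. Sci.} 412 (2011), 4100--4109.

\bibitem{GT12} Q.-P. Gu and H. Tamaki. Improved bounds on the planar branchwidth with
respect to the largest grid minor size. {\em Algorithmica} 64 (2012), 416--453.

\bibitem{GX} Q.-P. Gu and G. Xu. Near-linear time constant-factor approximation algorithm
for branch-decomposition of planar graphs. arXiv:1407.6761.

\bibitem{HT74} J. Hopcroft and R. Tarjan. Efficient planarity testing. {\em J. ACM} 21
(1974), 549--568.

\bibitem{KT} F. Kammer and T. Tholey. Approximate tree decompositions of planar graphs in
linear time. arXiv:1104.2275.

\bibitem{KNK93} S. Khuller, J. Naor and P. Klein. The lattice structure of flow in planar
graphs. {\em SIAM J. Discrete Math.} 6 (1993), 477--490.

\bibitem{Reif83} J. H. Reif. Minimum $s$-$t$ cut of a planar undirected network in
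$O(n\log^2(n))$ time. {\em SIAM J. Comput.} 12 (1983), 71--81.

\bibitem{RS91} N. Robertson and P. D. Seymour. Graph minors X. Obstructions to
tree-decomposition. {\em J. Combin. Theory Ser. B} 52 (1991), 153--190.

\bibitem{ST94} P. D. Seymour and R. Thomas. Call routing and the ratcatcher.
{\em Combinatorica} 14 (1994), 217--241.

\bibitem{Tamaki03} H. Tamaki. A linear time heuristic for the branch-decomposition of planar
graphs. Report MPI-I-2003-1-010, Max-Planck-Institut f\"ur Informatik, 2003.

\bibitem{T99} M. Thorup. Undirected single-source shortest paths with positive integer weights
in linear time. {\em J. ACM} 46 (1999), 362--394.

\bibitem{Weihe97} K. Weihe. Edge-disjoint $(s,t)$-paths in undirected planar graphs in linear
time. {\em J. Algorithms} 23 (1997), 121--138.

\end{thebibliography}

\end{document}
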